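# Magnetic Laplacians on metric graphs up to unitary equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin and Schrader classified the magnetic perturbations of a Laplacian on a metric graph up to gauge equivalence. We study the classification up to unitary equivalence, for compact graphs whose edge lengths avoid finitely many explicit hyperplanes. For every self-adjoint boundary condition, a shift of the fluxes that always preserves the spectrum has order at most two, and this is sharp. For real boundary conditions with no vanishing scattering amplitude, on graphs without tadpoles, we find all pairs of isospectral fluxes. For almost every local boundary condition on a graph other than a cycle, the spectrum determines the fluxes uniquely.

## 1. Introduction

### Setting

Let $E$ be a finite set of intervals $[0,a_e]$, called edges, and let $H$ be the set of their ends. For $h\in H$, write $e(h)$ for its edge and $\bar h$ for the opposite end. Let $L(A,B)$ be the operator $-d^2/dx^2$ with a self-adjoint boundary condition $Af+Bf'=0$. Here $f,f'\in\mathbb C^H$ are the boundary values and inward derivatives.

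Every such condition has the form $\Pi f=0$, $(1-\Pi)f'=\Lambda f$, with $\Pi$ an orthogonal projection and $\Lambda$ Hermitian on $\ker\Pi$ [BK, Theorem 1.4.4]. The vertex scattering matrix at energy $-\kappa^2$ is
$$S(\kappa)=-(A-\kappa B)^{-1}(A+\kappa B)=(-1)_{\operatorname{ran}\Pi}\oplus(\kappa-\Lambda)(\kappa+\Lambda)^{-1}.$$
It is Hermitian for real $\kappa$ and unitary for imaginary $\kappa$, and $S(-\kappa)=S(\kappa)^{-1}$. Unless $\kappa$ has been fixed, we regard $S$ as a matrix over $\mathbb C(\kappa)$.

The *vertices* are the classes of the equivalence relation on $H$ generated by $S_{pq}\ne0$. This gives the graph $G$ with the most vertices on which the boundary condition is local, so conditions that are non-local on some other graph are included. We assume that $G$ is connected. Multiple edges and tadpoles (loop edges) are allowed.

A magnetic perturbation replaces $(A,B)$ by $(A\mathcal U,B\mathcal U)$, where $\mathcal U=\operatorname{diag}(u_h)$ is unitary. This replaces $S$ by $\mathcal U^{-1}S\,\mathcal U$. Multiplying the phases $\varphi_h=u_h/u_{\bar h}$ along closed walks gives the *flux*
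$$\Phi\in\mathcal F:=\operatorname{Hom}(H_1(G,\mathbb Z),U(1)).$$

### Previous results

The matrix $\mathcal U$ fixes the operator exactly when it commutes with $S$, that is, when it is constant on each vertex. The main theorem of Kostrykin and Schrader [KS1, Theorem 3] therefore identifies the gauge classes of magnetic perturbations with the torus $\mathcal F$. Write $L_\Phi$ for an operator with flux $\Phi$, and $\cong$ for unitary equivalence. Their theorem does not decide whether $L_\Phi\cong L_\Psi$ when $\Phi\neq\Psi$.

The closest results I know of are the following.

- On non-compact graphs without tadpoles and with rationally independent lengths, the scattering matrix determines almost every local boundary condition up to gauge [KS2].
- On compact graphs with standard conditions, the spectrum detects whether the flux is trivial [Br]. The spectra for all fluxes together determine the block structure of the graph [Ru].
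- For special conditions on a figure eight, the spectrum is independent of one flux when the other vanishes [KuS]. So in general the spectrum does not determine the flux even up to finitely many choices.
- Cheng [Ch] describes which $SU(2)$ connections on a discrete graph have the same spectra for all edge weights.

### New results

In all three theorems we assume
$$\sum_e n_ea_e\neq0\quad\text{for every nonzero } n\in\{0,\pm1,\pm2\}^E.\tag{L}$$
Call $\chi\in\mathcal F$ a *period* if $L_{\chi\Phi}\cong L_\Phi$ for all $\Phi$.

**Theorem A.** *Let the self-adjoint boundary condition be arbitrary. If $L_{\chi\Phi}\cong L_\Phi$ for a set of $\Phi$ of positive Haar measure, then $\chi$ is a period and $\chi^2=1$.*

In particular, all magnetic perturbations are unitarily equivalent only if $G$ is a tree. This is a converse to [KS1, Corollary 4]. The theorem is sharp in two ways (§3). The group of periods can contain $(\mathbb Z/2)^r$ for any $r$, and without (L) it can be a circle.

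Call $S$ *real* if $S^T=S$; this is time-reversal invariance. Call it *full* if $S_{pq}\ne0$ for all $p,q$ at a common vertex, including $p=q$. For $Y\subset E$, let $H(Y)$ be the set of ends of edges in $Y$, and put
$$\rho(Y)=\operatorname{rank}S[H(Y),H(E\setminus Y)].$$
Call $Y$ *thin* if $\rho(Y)\le1$. Two edges lie in the same *cell* if no thin set contains exactly one of them.

**Theorem B.** *Let $S$ be real, and assume one of the following:*

1. *$S$ is full and $G$ has no tadpoles;*
2. *each vertex condition is invariant under permutations of its ends (for example standard, $\delta$, or $\delta'$ conditions).*

*Then $L_\Phi\cong L_\Psi$ if and only if, on each cell separately, $\Psi=\Phi$ or $\Psi=\Phi^{-1}$. In case 2 the cells are the blocks of $G$.*

The answer depends on the boundary condition, not only on the graph. For two triangles sharing a vertex, the two fluxes can be reversed independently under standard conditions. Under a generic real condition, generic fluxes can only be reversed together.

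**Theorem C.** *In each of the following cases, $L_\Phi\cong L_\Psi$ implies $\Phi=\Psi$.*

1. *$G$ is not a cycle, and the boundary condition lies in a certain open set of full measure among the local conditions on $G$. This set does not depend on the lengths.*
2. *$G$ is simple and 2-connected, $S$ is full, and no magnetic perturbation of $S$ is real.*

Thus the Kostrykin–Schrader torus is generically the exact space of unitary equivalence classes. Theorems B and C together also settle every full boundary condition on a simple 2-connected graph. We do not classify isospectral pairs for all remaining boundary conditions, and we do not treat external lines.

### Sources of the methods

Secular determinants and closed-walk expansions are standard [KoS, GS]. Transposition across a rank-one cut is known to govern equality of principal minors [Lo, CGGR]. Those theorems do not give Theorem B, because one spectrum gives only certain sums of principal minors. In §3 we use the factorization of Rayleigh differences, as in [AV]. The chains in §4 resemble Cunningham's method for finding splits [Cu]. The step on a single block in §4.2 is the abelian case of [Ch], and we prove it directly.

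## 2. Preliminaries

Let $X$ be the matrix whose only nonzero entries are $X_{h\bar h}=x_h$. Put
$$Q(x)=\det(1-SX),\qquad P_\Phi(z)=Q\big((z_{e(h)}\varphi_h)_{h\in H}\big).$$
These are polynomials over $\mathbb C(\kappa)$. The degree of $Q$ in each $x_h$ is at most one.

**Lemma 1.** *$L_\Phi\cong L_\Psi$ if and only if $P_\Phi=P_\Psi$.*

*Proof.* Parametrize the solutions of $-f''=\lambda f$ by their Cauchy data $c$ at the initial points of the edges. The boundary condition reads $N(\lambda)c=0$, where $N$ is entire of order at most $1/2$.

The order of vanishing of $\det N$ at $\lambda$ equals $\dim\ker N(\lambda)$. Otherwise there would be $c_0\ne0$ and $c_1$ with $Nc_0=0=Nc_1+N'c_0$, giving a Jordan chain for a self-adjoint operator. By Hadamard's theorem, two of our operators are therefore unitarily equivalent exactly when their functions $\det N$ are proportional.

For $\lambda=-\kappa^2$, use instead the basis of solutions $e^{-\kappa\operatorname{dist}(\cdot,h)}$ on $e(h)$. The change of basis does not depend on the boundary condition. The boundary matrix of $(A,B)$ becomes $(A-\kappa B)(1-SX)$ with $x_h=e^{-\kappa a_{e(h)}}$. So, up to a constant and a factor independent of $\Phi$, the function $\det N$ of $L_\Phi$ is $P_\Phi((e^{-\kappa a_e})_e)$.

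This function tends to $1$ as $\kappa\to+\infty$, so proportionality means equality. Finally, $P_\Phi$ has degree at most two in each $z_e$. By (L), its monomials give distinct exponentials, and these are linearly independent over $\mathbb C(\kappa)$. ∎

The formal series $-\log P_\Phi=\sum_n\operatorname{tr}(SX)^n/n$ is a sum over closed walks. The weight of a walk is the product of its flux, a factor $z_e$ for each edge traversed, and an entry of $S$ for each vertex visit. A walk that uses some edge exactly once, taken up to cyclic shift, is counted with multiplicity one.

For an oriented simple cycle $C$, let $t_C$ be the product of the entries of $S$ along $C$. For real $\kappa$,
$$\text{the coefficient of }\textstyle\prod_{e\in C}z_e\text{ in }-\log P_\Phi\text{ is }\ 2\operatorname{Re}\big(t_C\,\Phi(C)\big).\tag{1}$$

A *block* is a tadpole, a bridge, or a maximal 2-connected subgraph without tadpoles. Two parallel edges count as a simple cycle and as 2-connected. The group $H_1(G)$ is the direct sum of the homology groups of the blocks. A *branch* at $v$ is a tadpole at $v$, or a component of $G-v$ together with its edges to $v$. Each branch at $v$ contains exactly one block through $v$.

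**Lemma 2.** *If $\alpha,\beta$ are nontrivial characters of the homology of a block $\Gamma$, then both are nontrivial on some common simple cycle.*

*Proof.* Suppose not. Take a simple cycle $C$ with $\alpha(C)\ne1$, so that $\beta(C)=1$. Build $\Gamma$ from $C$ by adding ears, that is, paths with distinct ends in the current subgraph. Consider the first ear that makes $\beta$ nontrivial. Say it is attached to the subgraph $\Gamma'$ at $x$ and $y$.

Every simple cycle formed by this ear and an $x$–$y$ path in $\Gamma'$ has $\beta\ne1$, hence $\alpha=1$. So $\alpha$ is trivial on the difference of any two such paths.

By Menger's theorem, $\Gamma'$ contains two disjoint paths, possibly of length zero, from $\{x,y\}$ to $C$. Joining them by either arc of $C$ gives two $x$–$y$ paths whose difference is $\pm C$. This is a contradiction. ∎

Write $H_v(\Gamma)$ for the set of ends at $v$ of edges of $\Gamma$. Suppose $\Gamma$ is a block other than a tadpole, and $\emptyset\ne I\subsetneq H_v(\Gamma)$. Giving the edges of $I$ the sign $-1$ defines a character $\varepsilon_I$. A simple cycle has $\varepsilon_I\neq1$ exactly when it passes through $v$ using one end in $I$ and one outside $I$. Any two edges of a block lie on a common simple cycle, so $\varepsilon_I$ is nontrivial.

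## 3. Proof of Theorem A

Represent $\chi$ by phases $\chi_h$ with $\chi_{\bar h}=\chi_h^{-1}$, and put $\psi_h=\chi_h^2$. A Laurent polynomial that vanishes on a set of positive measure in a torus is zero. So Lemma 1 gives
$$Q(\chi x)=Q(x),\tag{2}$$
and $\chi$ is a period. We must show that the flux of $\psi$ is trivial.

Let $R=(S^{-1}-X)^{-1}=S+SXS+\cdots$ and $\partial_h=\partial/\partial x_h$. Then
$$\partial_hR_{pq}=R_{ph}R_{\bar hq},\qquad \partial_p\partial_q\log Q=-R_{\bar pq}R_{\bar qp}.\tag{3}$$

Draw an arc $p\to q$ when $S_{\bar pq}\ne0$. This digraph on $H$ is the support of a unitary matrix, as one sees by taking a generic imaginary $\kappa$. A block triangular unitary matrix is block diagonal, so each component of the digraph is strongly connected.

If $p\to q$, then $R_{\bar pq}$ has a nonzero constant term. Induction along a directed walk, using the first identity in (3), shows that $R_{\bar pq}\ne0$ whenever $p,q$ lie in one component.

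**Step 1.** *For $p,q$ in one component there is a constant $c(p,q)$ with $R_{\bar pq}(\psi x)=c(p,q)R_{\bar pq}(x)$.*

By Cramer's rule, $N_1=QR_{\bar pq}$ and $N_2=QR_{\bar qp}$ are polynomials of degree at most one in each variable. Both are nonzero. By (2) and (3), the substitution $x\mapsto\chi x$ multiplies $N_1N_2$ by a constant. It therefore permutes the irreducible factors of $N_1N_2$ in $\mathbb C(\kappa)[x]$, up to scalars.

The substitution preserves the set of variables occurring in a factor, and each variable occurs in at most two factors. So every orbit has at most two elements. Hence $x\mapsto\psi x$ fixes each factor up to a scalar, which proves Step 1.

Comparing constant terms, and differentiating with (3), gives
$$c(p,q)=1\ \text{ if }p\to q,\qquad c(p,q)=c(p,h)\,\psi_h\,c(h,q)\tag{4}$$
for $p,h,q$ in one component.

**Step 2.** *If $p$ and $\bar p$ lie in one component, then $c(\bar p,p)=1$.*

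Orient the edges and introduce independent variables $y_e,\varphi_e$. For an edge $e$ from $h$ to $\bar h$, substitute
$$x_h=z_e\varphi_e,\qquad x_{\bar h}=z_e/\varphi_e,\qquad z_e=\frac{1+\kappa y_e}{1-\kappa y_e}.$$
This embeds $\mathbb C(\kappa,x)$ in $\mathbb C(\kappa,y,\varphi)$. So $R_{pp}$ becomes a nonzero rational function $r(\kappa,y,\varphi)$.

Changing the sign of $\kappa$ now inverts both $S$ and $X$. Since $(S-X^{-1})^{-1}=-X-XRX$, we obtain
$$r(\kappa,y,\varphi)\,r(-\kappa,y,\varphi)=-z_{e(p)}^2R_{pp}R_{\bar p\bar p}=z_{e(p)}^2\,\partial_p\partial_{\bar p}\log Q.$$
The right side is invariant under $\varphi\mapsto\chi\varphi$, by (2) and $\chi_p\chi_{\bar p}=1$.

Let $r_0(y,\varphi)$ be the leading Laurent coefficient of $r$ at $\kappa=0$. Then $r_0^2$ is invariant, so $r_0(y,\chi\varphi)=\pm r_0(y,\varphi)$ with a fixed sign. Thus $r_0(y,\psi\varphi)=r_0(y,\varphi)$, which forces $c(\bar p,p)=1$.

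**Step 3.** Fix a component $K$ and an element $o\in K$. Let $\bar K=\{\bar h:h\in K\}$. Define
$$f(q)=c(o,q)\quad(q\in K),\qquad g(p)=f(\bar p)\psi_{\bar p}\quad(p\in\bar K).$$
If $S_{pq}\neq0$, then $\bar p\to q$. So $p\in\bar K$ if and only if $q\in K$, and in that case $g(p)=f(q)$ by (4). The support of $S$ is symmetric and $G$ is connected, so $K\cup\bar K=H$.

On $K\cap\bar K$ we have $f=g$, by (4) and Step 2. Thus $f$ and $g$ combine into a nowhere zero function $w$ on $H$ that is constant on each vertex. Every edge has an end $h\in K$, and there $\psi_h=w(\bar h)/w(h)$. So $\psi$ has trivial flux, and $\chi^2=1$. ∎

**Example 1: many periods.** Take a directed ring with $r\geq2$ vertices, and attach three directed tadpoles to each vertex. At each vertex, label the outgoing ends $0,1,2,3$ and likewise the incoming ends. The ring edges get label $0$, and both ends of the $s$-th tadpole get label $s$. With respect to outgoing and incoming ends, put
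$$S_v=\begin{pmatrix}0&V\\V^T&0\end{pmatrix},\tag{5}$$
where $V$ is the real $4\times 4$ matrix of left multiplication by the quaternion $(\mathbf i+\mathbf j+\mathbf k)/\sqrt3$. It is orthogonal and skew-symmetric, with nonzero off-diagonal entries. So (5) is a self-adjoint condition, with $\Pi=(1-S)/2$ and $\Lambda=0$, and its vertices are the intended ones.

The polynomial $Q$ is a product of two determinants, one for each direction of travel. In either factor, the monomial of an edge set $Y$ has coefficient $\pm\prod_v\det V[O_v,I_v]$. Here $O_v$ and $I_v$ are the labels of the edges of $Y$ leaving and entering $v$, and the coefficient is zero unless $|O_v|=|I_v|$ for all $v$.

These two sets contain the same tadpole labels, so equal size forces $O_v=I_v$. Odd principal minors of $V$ vanish. Hence changing the signs of the four edges leaving $v$ preserves $Q$. This gives $r$ periods, and their values on the tadpoles show that they are independent.

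**Example 2: (L) cannot be dropped.** Take one vertex carrying a tadpole and two pendant edges of equal length with Dirichlet far ends. Use (5) with respect to tadpole ends and pendant ends, with $V=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Then $\mathcal F$ is a circle.

On the pendant edges apply the unitary map $(f_1,f_2)\mapsto2^{-1/2}(f_1+f_2,f_1-f_2)$. It replaces $V$ by the identity and turns the graph into an interval. On an interval every magnetic perturbation can be gauged away, so every $\chi\in\mathcal F$ is a period.

## 4. Proof of Theorem B

Each vertex met by both $Y$ and $E\setminus Y$ contributes at least $1$ to $\rho(Y)$. So $\rho(Y)\geq1$ for $\emptyset\neq Y\ne E$, and a thin set is a union of branches at a single vertex. In particular, cells are unions of blocks.

In case 2, the off-diagonal entries at each vertex are equal and nonzero. Every union of branches at a vertex is then thin, so the cells are the blocks.

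### 4.1 Sufficiency

Let $Y$ be thin. With respect to $H(Y)$ and its complement,
$$X^{-1}-S=\begin{pmatrix}M_1&-ab^T\\-ba^T&M_2\end{pmatrix}$$
for some vectors $a,b$. Therefore
$$P_\Phi=\det X\,\det M_1\det M_2\,\big(1-(a^TM_1^{-1}a)(b^TM_2^{-1}b)\big).$$
Inverting the phases on $Y$ transposes $M_1$ and leaves this expression unchanged. By Lemma 1, it remains to show that each cell is a symmetric difference of thin sets.

Let $Y,Z$ be thin. If $Y\cup Z=E$, then $Y\cap Z=Y\triangle Z\triangle E$. Otherwise the standard submodular inequality for ranks of submatrices,
$$\rho(Y\cap Z)+\rho(Y\cup Z)\le\rho(Y)+\rho(Z),$$
shows that $Y\cap Z$ is thin. So the $\mathbb F_2$-span of the thin sets is closed under intersection. Complements of thin sets are thin, so each cell is an intersection of thin sets and lies in this span.

### 4.2 Necessity on each block

Assume $P_\Phi=P_\Psi$. Fix a large real $\kappa$ at which no nonzero minor of $S$ vanishes. Then $S$ is a real symmetric matrix.

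By (1), $\Psi(C)=\Phi(C)^{\pm1}$ for every simple cycle $C$. Lemma 2, applied to $\Psi\Phi$ and $\Psi\Phi^{-1}$, shows that $\Psi=\Phi^{\pm1}$ on each block. This proves case 2.

Now assume case 1. Call a block *signed* if $\Phi^2$ is nontrivial on it. Its *sign* is the exponent in $\Psi=\Phi^{\pm1}$. On an unsigned block, $\Phi=\Psi$ takes the values $\pm1$. We must prove that signed blocks in one cell have the same sign.

### 4.3 Linking blocks at a vertex

Fix a vertex $v$, and let $\sigma$ be the submatrix of $S$ at $v$. Let $F$ be a connected subgraph containing $v$, possibly without edges, on whose cycles $\Phi=\Psi=\pm1$. Let $T_{pq}$ be the total weight of the walks in $F$ that leave $v$ through $p$ and first return through $q$. Put
$$\sigma^F=\sigma+\sigma T\sigma+\sigma T\sigma T\sigma+\cdots .$$
This matrix of formal power series describes a passage through $v$ with arbitrary excursions into $F$. It is real and symmetric, its entries have nonzero constant terms, and it is the same for $\Phi$ and $\Psi$.

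Call distinct blocks $\Gamma,\Gamma'$ through $v$ *linked at $v$* if there is such an $F$, with all its edges in the other blocks through $v$, for which
$$\operatorname{rank}\sigma^F[H_v(\Gamma),H_v(\Gamma')]\ge2 .$$
The rank is taken over the field of fractions.

**Lemma 3.** *If distinct blocks $\Gamma,\Gamma'$ through $v$ lie in one cell, they are joined by a sequence of blocks through $v$ in which consecutive terms are linked at $v$ and all intermediate terms are signed.*

*Proof.* For $i\in H_v(\Gamma)$ and $k\in H_v(\Gamma')$, define the pivoted matrix
$$\tau(p,q)=\sigma^{ik}(p,q)=\sigma_{pq}-\sigma_{pk}\sigma_{iq}/\sigma_{ik}.$$
A *chain of length $n$* from $\Gamma$ to $\Gamma'$ with pivot $(i,k)$ is a sequence of ends at $v$,
$$q_0;\ p_1,q_1;\ \dots;\ p_n,q_n;\ p_{n+1},$$
with the following properties:

- $q_0$ belongs to $\Gamma_0=\Gamma$, and $p_{n+1}$ belongs to $\Gamma_{n+1}=\Gamma'$;
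- $p_t$ and $q_t$ belong to one block $\Gamma_t$, for $1\le t\le n$;
- $\tau(q_t,p_{t+1})\ne0$, for $0\le t\le n$.

A chain exists. Otherwise, let $W$ consist of the ends at $v$ of $\Gamma$ and of all blocks reachable from it by such steps. Then $\tau[W,W^c]=0$, so $\sigma[W,W^c]$ has rank one. The corresponding union of branches is a thin set separating $\Gamma$ from $\Gamma'$, which is impossible.

We show by induction on $n$ that any two distinct blocks joined by a chain satisfy the conclusion of the lemma. Call $t$ *double* if $p_t\ne q_t$. Keeping the pivot, minimize first $n$ and then the number of double indices.

By the first minimization, the $\Gamma_t$ are distinct, and $\tau$ has no nonzero entry from $\Gamma_s$ to $\Gamma_t$ when $t\ge s+2$. For double $t$, the second gives $\tau(q_{t-1},q_t)=\tau(p_t,p_{t+1})=0$. Thus, for double $t$,
$$\tau(q_s,q_t)=0\quad(s<t),\qquad \tau(p_t,p_s)=0\quad(s>t).\tag{6}$$

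*Case (a): $\Gamma_t$ is signed for some double $t$.* By (6),
$$\sigma^{iq_t}(q_s,\cdot)=\tau(q_s,\cdot)\quad(s<t),\qquad \sigma^{p_tk}(\cdot,p_s)=\tau(\cdot,p_s)\quad(s>t).$$
So $q_0,\dots,p_t$ is a chain from $\Gamma$ to $\Gamma_t$ with pivot $(i,q_t)$. Likewise $q_t,\dots,p_{n+1}$ is a chain from $\Gamma_t$ to $\Gamma'$ with pivot $(p_t,k)$. Both are shorter. Apply the induction hypothesis to each and concatenate the results.

*Case (b): $\Gamma_t$ is unsigned for every double $t$.* This includes $n=0$. We show that $\Gamma$ and $\Gamma'$ are linked.

Let $F$ consist of a simple cycle of $\Gamma_t$ through $p_t,q_t$ for each double $t$, and the single edge $e(p_t)$ for each other $t\in\{1,\dots,n\}$. There are no tadpoles, so $T_{pq}$ is $z_{e(p)}z_{e(q)}$ times a series in the variables of edges not incident to $v$. It vanishes unless $p,q$ belong to one block. Since $S$ is full, $T_{p_tq_t}\ne0$.

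Pivoting commutes with inserting excursions:
$$(\sigma^F)^{ik}=\tau+\tau T\tau+\tau T\tau T\tau+\cdots.\tag{7}$$
Indeed, $\eta=(\sigma^F)^{ik}\xi$ means that $\eta=\sigma(\xi+T\eta+c\,\mathbf e_k)$, with the scalar $c$ chosen so that $\eta_i=0$. Eliminating $c$ gives $\eta=\tau(\xi+T\eta)$.

In the $(q_0,p_{n+1})$ entry of (7), consider the terms whose monomial in the variables of edges at $v$ is $\prod_{t=1}^nz_{e(p_t)}z_{e(q_t)}$. Such a term makes exactly one excursion into each of $\Gamma_1,\dots,\Gamma_n$. Since $\tau$ cannot skip forward over a block, the excursions occur in this order. By (6), none runs from $q_t$ to $p_t$ with $t$ double: the first to do so would contribute the factor $\tau(q_{t-1},q_t)=0$.

The only remaining term is $\prod_t\tau(q_t,p_{t+1})\prod_tT_{p_tq_t}$, which is nonzero. So the minor of $\sigma^F$ with rows $i,q_0$ and columns $k,p_{n+1}$ is nonzero. ∎

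### 4.4 End of the proof

Suppose two signed blocks in one cell have opposite signs. Consider the path joining them in the tree of blocks and cut vertices. All its blocks lie in that cell, because a union of branches at a vertex that contains both end blocks contains the whole path.

At each cut vertex of the path, insert the sequence from Lemma 3. In the resulting sequence, choose two successive signed blocks of opposite signs. All inserted blocks are signed, so any blocks between these two belong to the original path. We obtain a path
$$\Gamma_0,\ v_1,\ \Gamma_1,\ \dots,\ v_r,\ \Gamma_r$$
in the block tree. Its end blocks have opposite signs, its other blocks are unsigned, and $\Gamma_{t-1},\Gamma_t$ are linked at $v_t$ by some subgraph $F_t$.

The $F_t$ are pairwise disjoint, and $F_t$ meets $\bigcup_s\Gamma_s$ only at $v_t$. Put
$$\sigma_t=\sigma^{F_t}[H_{v_t}(\Gamma_{t-1}),H_{v_t}(\Gamma_t)].$$
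This matrix has rank at least two and no zero entry.

**Choice of cycles.** We choose simple cycles $C_t\subset\Gamma_t$, starting from the nontrivial character $\omega_0=\Phi^2$ of $\Gamma_0$. For $t=1,\dots,r$, proceed as follows.

- Let $I$ be one proportionality class of rows of $\sigma_t$. By Lemma 2, choose $C_{t-1}$ on which both $\omega_{t-1}$ and $\varepsilon_I$ are nontrivial. Its ends $i,j$ at $v_t$ index non-proportional rows.
- Let $I'$ be a nonempty level set of the nonconstant function $k\mapsto\sigma_t(i,k)/\sigma_t(j,k)$. Put $\omega_t=\varepsilon_{I'}$, a nontrivial character of $\Gamma_t$.

Finally, choose $C_r$ on which both $\omega_r$ and $\Phi^2$ are nontrivial.

Now $\Phi(C_0)$ and $\Phi(C_r)$ are not real. If $i,j$ and $k,l$ are the ends of $C_{t-1}$ and $C_t$ at $v_t$, then $\omega_t(C_t)\neq1$ gives
$$\sigma_t(i,k)\sigma_t(j,l)\ne\sigma_t(i,l)\sigma_t(j,k).\tag{8}$$

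**A coefficient that detects the signs.** Set $z_e=0$ outside the $C_t$ and the $F_t$. In $-\log P_\Phi$, take the coefficient of the product of all edge variables of $C_0,\dots,C_r$. It is a series in the variables of the $F_t$. It equals the sum of the weights of the Euler circuits of $C_0\cup\dots\cup C_r$, with $\sigma^{F_t}$ used at $v_t$.

An Euler circuit must cross between $C_{t-1}$ and $C_t$ on both visits to $v_t$. So the circuits correspond to the choices of orientations $s_0,\dots,s_r\in\{\pm1\}$ of the cycles. The weight at $v_t$ is one of the two sides of (8), according to the value of $s_{t-1}s_t$. Write it as $b_t+d_ts_{t-1}s_t$, where $d_t\ne0$.

Up to a nonzero factor from the other vertices, the coefficient is
$$\sum_{s}\ \prod_{t=0}^r\Phi(C_t)^{s_t}\prod_{t=1}^r(b_t+d_ts_{t-1}s_t).$$
Since $\Phi(C_t)=\pm1$ for $0<t<r$, this equals $2^{r+1}\prod_{0<t<r}\Phi(C_t)$ times
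$$\operatorname{Re}\Phi(C_0)\operatorname{Re}\Phi(C_r)\prod_tb_t\;-\;\operatorname{Im}\Phi(C_0)\operatorname{Im}\Phi(C_r)\prod_td_t .$$
Replacing $\Phi$ by $\Psi$ preserves the prefactor and the first term. It changes the sign of the second term, which is nonzero. This contradicts $P_\Phi=P_\Psi$. ∎

## 5. Proof of Theorem C

Assume $P_\Phi=P_\Psi$.

**Case 1.** Consider the local conditions with $\Pi=0$ and $\Lambda=\bigoplus_v\Lambda_v$, where no $\Lambda_v$ has a zero off-diagonal entry. They form an open set of full measure, and for them
$$S=1-2\Lambda/\kappa+2\Lambda^2/\kappa^2+O(\kappa^{-3}).$$
So for an oriented simple cycle $C$ with $n$ edges,
$$t_C=c\,\kappa^{-n}\big(1-\mu_C/\kappa+O(\kappa^{-2})\big),\qquad c\ne0,\qquad \mu_C=\sum_{(p,q)}\frac{(\Lambda^2)_{pq}}{\Lambda_{pq}}.$$
The sum is over the passages of $C$ through vertices. Diagonal entries of $\Lambda$ are real, so
$$\operatorname{Im}\mu_C=\operatorname{Im}\sum_{(p,q)}\ \sum_{h\ne p,q}\frac{\Lambda_{ph}\Lambda_{hq}}{\Lambda_{pq}}.$$

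Since $G$ is connected and not a cycle, $C$ contains a vertex of degree at least three. Hence $\operatorname{Im}\mu_C$ is a nonzero real rational function of $\Lambda$. Remove its zero set, for each of the finitely many cycles $C$.

Put $w=\Phi(C)-\Psi(C)$. By (1), $\operatorname{Re}(t_Cw)=0$ for all large $\kappa$. Thus $\operatorname{Re}(cw)=\operatorname{Re}(c\mu_Cw)=0$. Since $\mu_C$ is not real, $w=0$. Simple cycles generate $H_1(G)$, so $\Phi=\Psi$.

**Case 2.** Fix a real $\kappa>\|\Lambda\|$ at which no nonzero entry of $S$ vanishes.

Suppose all products $S_{ij}S_{jh}S_{hi}$ were real. Conjugate by a diagonal unitary matrix that makes one row at each vertex real. Then all of $S(\kappa)$ becomes real, and so do $\Pi$ and $\Lambda$. This contradicts the hypothesis. So some such product, at a vertex $v$, is not real.

For ends at $v$, write $i\sim j$ if $S_{ij}S_{jh}S_{hi}$ is real for every $h$. This says that rows $i$ and $j$ of the matrix $(S_{pq}/S_{qp})_{p,q\in v}$ are proportional. So $\sim$ is an equivalence relation, and it has at least two classes.

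Suppose $\chi=\Psi\Phi^{-1}\ne1$. Apply Lemma 2 to $\chi$ and $\varepsilon_I$, where $I$ is one class. It gives a simple cycle $C$ with $\chi(C)\neq1$ that passes through $v$ using ends $i\not\sim j$. Choose such a cycle with the fewest edges. Choose $h$ with $S_{ij}S_{jh}S_{hi}\notin\mathbb R$. Then $i,j,h$ are pairwise inequivalent.

The other endpoint of $e(h)$ is not on $C$. Otherwise, since $G$ is simple, $e(h)$ would split $C$ into two shorter cycles, using the ends $i,h$ and $h,j$. One of them would have $\chi\ne1$, contradicting minimality.

Hence the only walks contributing to $z_{e(h)}^2\prod_{e\in C}z_e$ go once around $C$, with one excursion along $e(h)$. The coefficient of this monomial in $-\log P_\Phi$ is
$$2\operatorname{Re}\big(\mu\,t_C\,\Phi(C)\big),\qquad \mu=S_{ih}S_{\bar h\bar h}S_{hj}/S_{ij}\notin\mathbb R .$$
Together with (1), this determines $\Phi(C)$. So $\chi(C)=1$, a contradiction. ∎

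## References

- [AV] A. Al Ahmadieh, C. Vinzant, *Determinantal representations and the image of the principal minor map*, arXiv:2205.05267.
- [BK] G. Berkolaiko, P. Kuchment, *Introduction to Quantum Graphs*, AMS, 2013.
- [Br] A. Brolin, *Ambarzumian theorem for quantum graphs with magnetic potential*, Math. Scand., doi:10.7146/math.scand.a-157030.
- [CGGR] A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj, *Characterizing and testing principal minor equivalence of matrices*, arXiv:2410.01961.
- [Ch] H. Cheng, *Inverse spectra and Wilson traces of SU(2) connections on finite graphs*, arXiv:2611.29644.
- [Cu] W. H. Cunningham, *Decomposition of directed graphs*, SIAM J. Algebraic Discrete Methods 3 (1982).
- [GS] B. Gutkin, U. Smilansky, *Can one hear the shape of a graph?*, J. Phys. A 34 (2001).
- [KoS] T. Kottos, U. Smilansky, *Periodic orbit theory and spectral statistics for quantum graphs*, Ann. Phys. 274 (1999).
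- [KS1] V. Kostrykin, R. Schrader, *Quantum wires with magnetic fluxes*, Comm. Math. Phys. 237 (2003).
- [KS2] V. Kostrykin, R. Schrader, *The inverse scattering problem for metric graphs and the traveling salesman problem*, arXiv:math-ph/0603010.
- [KuS] P. Kurasov, A. Serio, *Topological damping of Aharonov–Bohm effect: quantum graphs and vertex conditions*, Nanosystems: Phys. Chem. Math. 6 (2015), 309–319.
- [Lo] R. Loewy, *Principal minors and diagonal similarity of matrices*, Linear Algebra Appl. 78 (1986).
- [Ru] R. Rueckriemen, *Recovering quantum graphs from their Bloch spectrum*, Ann. Inst. Fourier 63 (2013), 1149–1176.
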